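# Enumerating Minimal Hitting Sets with Delay Subexponential in the Transversal Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläsius, Friedrich, Lischeid, Meeks and Schirneck enumerate the minimal hitting sets of a hypergraph with $n$ vertices and $m$ edges with delay $O(m^{k+1}n^2)$ in space $O(mn)$. Here $k$ is the size of a largest minimal hitting set and is not known to the algorithm. The best later bound, due to Schirneck, is $O(\Delta^{k-1}mn^2)$, where $\Delta$ is the maximum degree.

We obtain delay $n^{O(\sqrt{k\log m}+\log m)}$ in the same space, again without knowing $k$. Hence the minimal hitting sets of any hypergraph with polynomially many edges can be listed with delay $2^{O(\sqrt n\log^{3/2}n)}$. For fixed $k$ we obtain delay $O(\Delta^{k-2}mn^4)$. We show that any further polynomial saving in $m$ would give an exponential speed-up for CNF satisfiability with unbounded clause width.

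## 1. Introduction

Let $\mathcal H$ be a family of $m$ distinct subsets (*edges*) of $V=[n]=\{1,\dots,n\}$. A *hitting set*, or *transversal*, is a set that meets every edge. A transversal $T$ is inclusion-minimal if and only if every $u\in T$ has a *private edge* $E$, meaning $E\cap T=\{u\}$.

Let $\operatorname{Tr}(\mathcal H)$ be the family of minimal transversals. The *transversal rank* $k$ is the largest size of a member of $\operatorname{Tr}(\mathcal H)$, so $k\le\min\{m,n\}$. Let $\Delta\le m$ be the maximum degree, and put
$$\lambda=\lceil\log_2m\rceil .$$

The *delay* of an enumeration algorithm bounds the time before the first output, between consecutive outputs, and after the last output. An algorithm is *oblivious* if it receives only $\mathcal H$ and is correct on every hypergraph.

We exclude trivial cases by assuming $m\ge2$ and $\emptyset\notin\mathcal H$. In running times, $k$ and $\Delta$ are read as at least 2. All algorithms are deterministic, and space is counted in machine words.

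### Previous results

The following bounds are for oblivious algorithms. The first is the main theorem of [1].

| Source | Delay | Space |
|---|---|---|
| Bläsius et al. [1] | $O(m^{k+1}n^2)$ | $O(mn)$ |
| Araújo et al. [2], refining [1] | $O(\Delta^{k}mn^2)$ | $O(mn)$ |
| Schirneck [3] | $O(\Delta^{k-1}mn^2)$ | $O(mn)$ |
| **Theorem 1** | $n^{O(\sqrt{k\log m}+\log m)}$ | $O(mn)$ |
| **Theorem 2** | $O(\Delta^{k-2}mn^4)$ | $O(mn+n^2)$ |

A second line of work bounds the time in terms of the combined size $L$ of input and output. Fredman and Khachiyan [4] obtained $L^{O(\log L/\log\log L)}$. Elbassioni, Gajjala and Ray [5] recently improved this to $L^{O(\sqrt{\log L/\log\log L})}$. There can be $\lfloor n/k\rfloor^k$ solutions, so these bounds do not give a delay subexponential in $k$.

On the negative side, Kobayashi, Kurita and Wasa [6] gave a subexponential reduction from 3-SAT to transversal enumeration. Mary [7] used it to show that, under the Strong Exponential Time Hypothesis (SETH), testing $k\ge2t+1$ for fixed $t\ge 2$ needs exponent at least $t$ on $m$. For oblivious delay, this corresponds to exponent $\lfloor k/2\rfloor$. Under the same hypothesis he excluded polynomial delay for edges of size at most four, and left size three open.

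### New results

**Theorem 1.** *There is an oblivious algorithm that enumerates $\operatorname{Tr}(\mathcal H)$ in space $O(mn)$ with delay*
$$O\big(m^2\,n^{2\sqrt{k\lambda}+2\lambda+8}\big)\;=\;n^{O(\sqrt{k\log m})}\cdot m^{O(\log n)} .$$
*If an upper bound $\kappa\ge k$ is supplied, the delay can be made $O(m^2n^{2\sqrt{\kappa\lambda}+8})$.*

The next theorem lowers the exponent of $m$ from $k$ to $k-1$ for every fixed $k\ge2$. It improves on [3] when $\Delta\gg n^2$.

**Theorem 2.** *There is an oblivious algorithm that enumerates $\operatorname{Tr}(\mathcal H)$ in space $O(mn+n^2)$ with delay $O(\Delta^{k-2}mn^4)$.*

**Corollary 3.** *Each of the following can be achieved in polynomial space.*

- *(a) A single oblivious algorithm has delay $(m+n)^{O(\min\{k,\sqrt{k\log n}\})}$.*
- *(b) If $m=n^{O(1)}$, the delay is $2^{O(\sqrt n\log^{3/2}n)}$, whatever the value of $k$. This covers the minimal dominating sets of any $n$-vertex graph.*
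- *(c) Given $\kappa$, one can decide whether $k\ge\kappa$ in time $n^{\kappa+O(\sqrt{\kappa\log m})}\,m^{O(\log n)}$.*

To our knowledge, no delay bound of the form $2^{O(n^{1-\varepsilon})}$ was known in the setting of (b).

The last theorem describes what further improvements would entail. A refutation of the Exponential Time Hypothesis has been announced [8], so we assume no hypothesis and state implications. Below, $N$ is the number of variables of a formula $\varphi$.

**Theorem 4.** *Let $0<\varepsilon\le1/2$ and $c\ge1$ be constants.*

- *(a) Fix $\kappa\ge3$. Suppose an oblivious algorithm has delay $O(m^{\kappa-1-\varepsilon}n^c)$ whenever $k\le\kappa$. Then CNF-SAT with unbounded clause width can be solved in time $2^{(1-\delta)N}|\varphi|^{O(1)}$ for some $\delta>0$.*
- *(b) Suppose an algorithm that is given $\kappa\ge k$ has delay $(mn)^{O(1)}n^{O((\kappa\log m)^{1/2-\varepsilon})}$, or an oblivious algorithm has delay $n^{O(\sqrt{k\log m})}m^{O((\log n)^{1-\varepsilon})}$. Then 3-SAT can be solved in time $2^{O(N^{1-\delta})}$ for some $\delta>0$.*
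- *(c) Suppose the minimal transversals of hypergraphs with edges of size at most three can be enumerated with delay $2^{n^{o(1)}}$. Then CNF-SAT with at most $N^c$ clauses can be solved in time $O(2^{(1/2+\varepsilon)N})$.*

Part (a) raises the barrier from exponent $\lfloor k/2\rfloor$ to $k-1$, which matches Theorem 2. Part (c) extends Mary's reduction to the open case of size three. Part (b) also follows from the construction in [6]. We include it to calibrate the two factors in Theorem 1.

### Approach and credit

The algorithms in [1–3] repeatedly ask whether a partial solution extends to a minimal transversal. Following Boros, Gurvich and Hammer [9], they answer by guessing a private edge for every vertex of the partial solution. This makes the exponent linear in $k$.

The algorithm of Theorem 1 never solves this extension problem. Consider a solution $T$ and a vertex $v\notin T$ whose insertion leads to a different solution.

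- If $v$ displaces few vertices of $T$, the new solution reveals a large part of $T$.
- If $v$ displaces many vertices of $T$, it lies in many private edges. A few private edges therefore cover all such $v$.

Balancing the two cases gives a short description of $T$ relative to a single other solution.

We turn these descriptions into an algorithm using reverse search [10] and Uno's alternating output [11]. Moving between greedily completed solutions goes back to algorithms for maximal independent sets in graphs [12, 13]. The idea of letting one witnessing edge account for many forced choices also appears in [5].

Theorem 2 extends Schirneck's look-ahead from two vertices to three, using his own conformality test as a subroutine. Theorem 4 modifies the polynomial padding of [6].

## 2. Proof of Theorem 1

For $X\subseteq V$, write $X_{<v}$ for the set of elements of $X$ smaller than $v$. Define $X_{>v}$ and $X_{\ge v}$ likewise, and let $[0]=\emptyset$.

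### 2.1 Greedy minimisation

Give each set the weight $w(X)=\sum_{v\in X}2^v$. For a transversal $Z$, let $\mu(Z)$ be the transversal of least weight contained in $Z$. It is unique and inclusion-minimal, and
$$\mu(Z)\subseteq W\subseteq Z\quad\Longrightarrow\quad\mu(W)=\mu(Z).\tag{1}$$

Each vertex outweighs all smaller vertices together. So $\mu(Z)$ is obtained by going through $Z$ in decreasing order and deleting each vertex whose deletion leaves a transversal. With one counter per edge, this takes time $O(mn)$.

We call $\mu(V)$ the *root*.

### 2.2 Blocked vertices

Fix $T\in\operatorname{Tr}(\mathcal H)$. Start with $Z=T$, and for $v=1,\dots,n$ do the following.

> Compute $T_v=\mu(Z\cup\{v\})$. If $T_v=T$, add $v$ to $Z$. Otherwise call $v$ *blocked* and leave $Z$ unchanged.

The equation $\mu(Z)=T$ holds throughout, so no vertex of $T$ is blocked.

From now on $Z$ denotes the final set. Thus $V\setminus Z$ is the set of blocked vertices. When $v$ was examined, the current set was $T\cup Z_{<v}$. If no vertex is blocked, then $Z=V$ and $T$ is the root.

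For $u\in T$, the set $Z_{<u}\cup T_{>u}$ lies in $Z$ and is lighter than $T$. Hence it is not a transversal. Let $E_u$ be the first edge, in input order, such that
$$E_u\cap(Z_{<u}\cup T_{>u})=\emptyset.\tag{2}$$

**Lemma 5.** *Let $v$ be blocked.*

1. *$T_v\subseteq T\cup Z_{<v}\cup\{v\}$.*
2. *$w(T_v)<w(T)$ and $v<\max T$.*
3. *If $u\in T\setminus T_v$ and $u>v$, then $v\in E_u$.*

*Proof.* Part 1 holds by construction.

The set $T$ is a candidate in the minimisation defining $T_v$, and $T_v\neq T$. Hence $w(T_v)<w(T)$. Also $v\in T_v$, since otherwise $T_v$ would be a transversal inside $Z$ lighter than $\mu(Z)$. Thus $2^v<w(T)$. As $v\notin T$, this forces $v<\max T$, proving part 2.

For $u$ as in part 3, part 1 and $T\subseteq Z$ give
$$T_v\setminus\{v\}\subseteq(T\setminus\{u\})\cup Z_{<v}\subseteq Z_{<u}\cup T_{>u}.$$
By (2), $E_u$ misses this set. Since $T_v$ meets $E_u$, we have $v\in E_u$. ∎

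### 2.3 Parents and codes

Suppose $T$ is not the root. List its elements as $u_1>u_2>\dots>u_{|T|}$, and put $U_i=\{u_1,\dots,u_i\}$. Call an index $i\in\{1,\dots,|T|\}$ *good* if some blocked vertex $v<u_i$ satisfies
$$|U_i\setminus T_v|\le\sqrt{i\lambda}.\tag{3}$$
Index 1 is good: a blocked vertex exists, it is smaller than $u_1$ by Lemma 5(2), and $\lambda\ge1$.

Let $j$ be the **largest** good index, and let $v$ be the smallest blocked vertex witnessing this. The *parent* of $T$ is $P=T_v$. It is a minimal transversal lighter than $T$. The parent relation therefore makes $\operatorname{Tr}(\mathcal H)$ a tree rooted at $\mu(V)$.

A *code* is a tuple $\gamma=(a,b,D,\mathcal E)$ with $a\in[n]$, $0\le b<n$, $D\subseteq V$ and $\mathcal E\subseteq\mathcal H$. Together with a set $P$, it determines
$$W(P,\gamma)=P_{\ge a}\ \cup\ D\ \cup\ \Big([b]\setminus\bigcup_{E\in\mathcal E}E\Big).$$

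We define the *canonical code* $\gamma(T)$ as follows. Always $a=u_j$.

- If $j=|T|$, set $b=0$, $D=T\setminus P$ and $\mathcal E=\emptyset$.
- If $j<|T|$, set $b=u_{j+1}-1$ and $D=(U_j\setminus P)\cup\{u_{j+1}\}$. Build $\mathcal E$ greedily, starting from $\emptyset$. While some blocked vertex in $[b]$ is uncovered, add an edge $E_u$ with $u\in U_{j+1}$ that covers the most uncovered blocked vertices in $[b]$. Break ties by taking the smallest $u$.

**Lemma 6.** *The greedy construction terminates, and:*

1. *$\mu(W(P,\gamma(T)))=T$;*
2. *$|D|\le\sqrt{j\lambda}+1$ and $m^{|\mathcal E|-1}\le n^{\sqrt{j\lambda}+1}$;*
3. *$\sqrt{j\lambda}\le\sqrt{|P|\lambda}+\lambda$.*

*Proof.* **Termination and part 2.** The bound on $|D|$ follows from (3). If $[b]$ contains no blocked vertex, then $\mathcal E=\emptyset$ and we are done.

Otherwise $j<|T|$, and $j+1$ is not good. So every blocked $x\in[b]$ satisfies
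$$|U_{j+1}\setminus T_x|>\sqrt{(j+1)\lambda}=\rho\,(j+1),\qquad\text{where }\rho=\sqrt{\lambda/(j+1)}.$$
In particular $\rho<1$, so $j\ge\lambda$.

All elements of $U_{j+1}$ exceed $x$. By Lemma 5(3), $x\in E_u$ for more than a $\rho$-fraction of the vertices $u\in U_{j+1}$. By averaging, every greedy step covers at least a $\rho$-fraction of the blocked vertices in $[b]$ that remain uncovered. Hence the construction terminates.

Let $s=|\mathcal E|$. Some vertex is uncovered before the last step, so
$$1\le n(1-\rho)^{s-1}\le ne^{-\rho(s-1)}.$$
Thus $s-1\le(\ln n)/\rho$, and
$$m^{s-1}\le n^{(\ln m)/\rho}\le n^{\lambda/\rho}=n^{\sqrt{(j+1)\lambda}}\le n^{\sqrt{j\lambda}+1}.$$
The last inequality holds because $\lambda\le\sqrt{j\lambda}$.

**Part 1.** We have $P=T_v$ with $v<u_j=a$. By Lemma 5(1), $P_{\ge a}=P\cap U_j$. Therefore $P_{\ge a}\cup(U_j\setminus P)=U_j$. If $j=|T|$, this gives $W(P,\gamma(T))=T$.

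Now suppose $j<|T|$. Every edge of $\mathcal E$ is some $E_u$ with $u>b$, so by (2) it misses $Z\cap[b]$. Together these edges cover $[b]\setminus Z$. Hence $[b]\setminus\bigcup\mathcal E=Z\cap[b]$, and
$$W(P,\gamma(T))=U_{j+1}\cup(Z\cap[b]).$$
This set contains $T$ and lies in $Z$. Part 1 follows from (1).

**Part 3.** By (3), $|P|\ge j-\sqrt{j\lambda}=\sqrt j\,(\sqrt j-\sqrt\lambda)$. If $\sqrt j>\sqrt{|P|}+\sqrt\lambda$, the right side would exceed $|P|$. So $\sqrt j\le\sqrt{|P|}+\sqrt\lambda$. Multiply by $\sqrt\lambda$. ∎

Part 3 is what makes the algorithm oblivious. It bounds the length of the code by the size of the *parent*, even when $T$ is much larger.

Given $T$, its parent and canonical code can be computed in time $O(mn^2)$. There are $n$ evaluations of $\mu$, at most $n$ searches for edges $E_u$, and at most $n$ greedy steps, each costing $O(mn)$. Finding $j$ takes $O(n)$ time per blocked vertex. The space is $O(mn)$, because each $T_v$ has at most $m$ elements.

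### 2.4 Listing the children of a node

For $P\in\operatorname{Tr}(\mathcal H)$, put
$$d=\big\lceil\sqrt{|P|\lambda}\,\big\rceil+\lambda+1.$$
Call a code *admissible for $P$* if $|D|\le d$ and $m^{|\mathcal E|-1}\le n^d$. By Lemma 6, the canonical code of every child of $P$ is admissible.

A set of size $r$ has at most $r^s+1$ subsets of size at most $s$. So there are $O(n^d)$ choices for $D$ and $O(mn^d)$ choices for $\mathcal E$. This gives $O(mn^{2d+2})$ admissible codes. Order them by $a$, $b$, $D$ and $\mathcal E$, comparing sets first by size and then lexicographically. The successor of a code can then be found in time $O(m+n)$.

A *scan* of $P$ goes through the admissible codes $\gamma$ in this order. It accepts $\gamma$ if all of the following hold:

- $W(P,\gamma)$ is a transversal;
- $T=\mu(W(P,\gamma))$ is not the root;
- the parent of $T$ is $P$, and $\gamma(T)=\gamma$.

By Lemma 6, a scan finds every child of $P$ exactly once, and it finds nothing else. It uses space $O(mn)$ and time
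$$O(m^2n^{2d+4})=O\big(m^2n^{2\sqrt{|P|\lambda}+2\lambda+8}\big).\tag{4}$$

### 2.5 Traversing the tree

We traverse the tree depth first, without a stack. The traversal is a sequence of *events*, each of which enters or leaves a node.

- After entering $P$, start its scan. Enter the first child found. If there is none, leave $P$.
- After leaving a non-root node $T$, recompute its parent $P$ and its code $\gamma(T)$. Resume the scan of $P$ just after $\gamma(T)$. Enter the next child found. If there is none, leave $P$.

We begin by entering the root and stop after leaving it. Besides the working space of a scan, we store only the current node and the parity of its depth. The space is therefore $O(mn)$.

Output each node of even depth when it is entered, and each node of odd depth when it is left. Every solution is output exactly once.

An event without output either enters an odd node or leaves an even node. In both cases the next event, if there is one, enters an even node or leaves an odd node, and so produces an output. The time between consecutive events is bounded by (4) with $|P|\le k$. This proves the first bound of Theorem 1.

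If $\kappa\ge k$ is supplied, then $j\le\kappa$. By Lemma 6(2) we may use $d=\lceil\sqrt{\kappa\lambda}\rceil+1$ at every node. This gives the second bound. ∎

## 3. Proof of Theorem 2

The first lemma is Schirneck's conformality test [3], stated for transversals. We include a proof for completeness.

**Lemma 7.** *For any hypergraph with at most $m$ edges and at most $n$ vertices, one can decide in time $O(mn^3)$ and space $O(mn+n^2)$ whether it has a minimal transversal of size at least three.*

*Proof.* If there are no edges, the answer is no. Otherwise let $R$ be the set of vertices that are not transversals on their own. Let $G$ be the graph on $R$ whose edges are the two-element transversals. The answer is yes exactly when some independent set of $G$ is a transversal.

For each hyperedge $E$, the set $C_E=R\setminus E$ is independent in $G$. A subset of $R$ fails to be a transversal exactly when it lies in some $C_E$. So a *maximal* independent set is a transversal exactly when it equals no $C_E$. Store the sets $C_E$ in a trie.

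For every hyperedge $E$ and every $v\in R$, extend the independent set
$$(C_E\setminus N_G(v))\cup\{v\}$$
to a maximal one, and look it up in the trie. This costs $O(n^2)$ per pair. Answer yes if some lookup fails.

A failed lookup exhibits an independent transversal. Conversely, let $T$ be a minimal transversal with $|T|\ge3$. Take $v\in T$ and a private edge $E$ of $v$. The displayed set then contains $T$, so the corresponding lookup fails. ∎

For $X\subseteq V$, with $\max\emptyset=0$, define
$$\operatorname{Sol}(X)=\{T\in\operatorname{Tr}(\mathcal H):T\cap[\max X]=X\}.$$
Call $X$ *deep* if some $T\in\operatorname{Sol}(X)$ has $|T|\ge|X|+3$.

**Lemma 8.** *One can decide whether $X$ is deep in time $O(\Delta^{|X|}mn^3)$ and space $O(mn+n^2)$.*

*Proof.* There are at most $\Delta^{|X|}$ tuples of edges $F=(F_x)_{x\in X}$ with $F_x\cap X=\{x\}$ for all $x$. For each, put
$$V_F=V_{>\max X}\setminus\bigcup_{x\in X}F_x,\qquad\mathcal H_F=\{E\cap V_F:E\in\mathcal H,\ E\cap X=\emptyset\}.$$
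We claim that
$$\operatorname{Sol}(X)=\bigcup_F\{X\cup S:S\in\operatorname{Tr}(\mathcal H_F)\}.$$

Let $S\in\operatorname{Tr}(\mathcal H_F)$. Then $X\cup S$ meets every edge of $\mathcal H$. Each $x\in X$ has the private edge $F_x$. Each vertex of $S$ has a private edge in $\mathcal H_F$, which comes from an edge of $\mathcal H$ that misses $X$. So $X\cup S\in\operatorname{Sol}(X)$.

Conversely, given $T\in\operatorname{Sol}(X)$, choose each $F_x$ private for $x$ with respect to $T$. Then $T\setminus X$ lies in $V_F$ and is a transversal of $\mathcal H_F$. It is minimal because the private edges of its vertices miss $X$.

This proves the claim. It remains to apply Lemma 7 to each $\mathcal H_F$. ∎

The algorithm calls Visit$(\emptyset)$, defined as follows.

> **Visit$(X)$.** If $X$ is deep, call Visit$(X\cup\{v\})$ for all $v>\max X$ in increasing order. Otherwise, test every set $X\cup S$ with $S\subseteq V_{>\max X}$ and $|S|\le2$, and output those that are minimal transversals.

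If $X$ is deep, it is not itself a solution, and $\operatorname{Sol}(X)$ is the disjoint union of the families $\operatorname{Sol}(X\cup\{v\})$ for $v>\max X$. If $X$ is not deep, the tests find all of $\operatorname{Sol}(X)$ in time $O(mn^3)$. So every solution is output exactly once.

Every visited $X\ne\emptyset$ was called from a deep set of size $|X|-1$. Hence $|X|\le k-2$.

Consider a time interval without output. A call on a deep set produces an output before it returns, so it cannot both begin and end in the interval. Thus every call that does work in the interval is either the initial call, or a child of a call that is on the stack at one of the two ends of the interval. There are at most $2n$ such calls for each value of $|X|$. The interval therefore has length
$$O\Big(\sum_{i=0}^{k-2}n\cdot\Delta^imn^3\Big)=O(\Delta^{k-2}mn^4).$$
The stack needs $O(n)$ words, and the space for Lemma 8 is reused. ∎

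## 4. Proof of Corollary 3

Let A and B be the algorithms of Theorems 1 and 2.

**(a)** Put $k_0=\lceil\log_2n\rceil+1$. Let B′ be B, aborted as soon as it finds a deep set $X$ of size $k_0-2$. This happens if and only if $k>k_0$. By the analysis in Section 3, B′ has delay $(m+n)^{O(\min\{k,k_0\})}$.

Let $\mathcal S$ be the list of solutions produced by B′. First run B′ and print only the odd-numbered members of $\mathcal S$. If it does not abort, run it again and print the even-numbered members.

Suppose it aborts at $X$. A solution belongs to $\mathcal S$ exactly when it lexicographically precedes $X$, with both written as increasing sequences. Now run A, and handle each solution $T$ that it produces as follows.

- If $T\notin\mathcal S$, print $T$.
- If $T\in\mathcal S$, advance a second run of B′ to its next solution, and print that solution if it is even-numbered.

The second run is advanced exactly $|\mathcal S|$ times, so every solution is printed once. The delay is at most a constant times the sum of the delays of A and B′.

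The delay of A is $(m+n)^{O(\sqrt{k\log n}+\log n)}$, and A is used only when $k>k_0$. In that case $\log_2n\le\sqrt{k\log_2n}\le k$. When $k\le k_0$, we have $k=O(\sqrt{k\log n})$. The bound follows in both cases.

**(b)** Use $k\le n$ and $\lambda=O(\log n)$ in Theorem 1. The minimal dominating sets of a graph are the minimal transversals of its closed neighbourhoods.

**(c)** Run A and stop on first entering a node with at least $\kappa$ vertices. At most $n^\kappa$ nodes are entered before that. Every scan is at a node $P$ with $|P|<\kappa$, so (4) gives the bound. ∎

## 5. Proof of Theorem 4

### 5.1 The construction

The blocks and polynomial labels below are those of [6]. There, each edge uses one evaluation point for all blocks. We let every block choose its own evaluation point. This reduces the size of the unwanted minimal transversals from $2t$ to $t+1$.

Let $\varphi$ be a CNF formula without empty clauses. Choose integers $K,b$ with $Kb\ge N$. After adding dummy variables, split the variables into $K$ groups of size $b$. The *block* $V_i$ has one vertex for each assignment to group $i$. The vertex set $V$ is the disjoint union of the blocks, so $n=K2^b$.

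Let $B_1,\dots,B_J$ consist of the $K$ blocks and, for each clause, the set of vertices whose partial assignment makes a literal of that clause true. Call a set a *model* if it has exactly one vertex in each block and meets every $B_j$. A model exists if and only if $\varphi$ is satisfiable.

Choose an integer $t\ge1$ and a prime $q$ with
$$q\ge J,\qquad q^t\ge2^b,\qquad K>t+1.$$
Within each block, label the vertices $u$ by distinct polynomials $p_u\in\mathbb F_q[x]$ of degree less than $t$. Regard $1,\dots,J$ as distinct elements of $\mathbb F_q$. Define
$$\mathcal H_i=\big\{B_j\cup\{u\in V_i:p_u(j)\ne a\}\ :\ j\in[J],\ a\in\mathbb F_q\big\},$$
$$\mathcal H=\{F_1\cup\dots\cup F_K\ :\ F_i\in\mathcal H_i\text{ for every }i\}.$$
Then $m\le m_0:=(Jq)^K$. For the parameters used below, $\mathcal H$ can be built in time $m_0\,n\,|\varphi|^{O(1)}$.

**Lemma 9.** *The minimal transversals of $\mathcal H$ with more than $t+1$ vertices are exactly the models.*

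*Proof.* A set misses an edge of $\mathcal H$ exactly when it misses an edge of every $\mathcal H_i$. So $X$ is a transversal of $\mathcal H$ if and only if it is a transversal of some $\mathcal H_i$. By the definition of $\mathcal H_i$, this means:

> $(*_i)$ For every $j\in[J]$, either $X$ meets $B_j$, or the map $u\mapsto p_u(j)$ takes at least two values on $X\cap V_i$.

Suppose $X$ has at most one vertex in each block. Then it is a transversal exactly when it meets every $B_j$, that is, when it is a model. In particular, every model is a minimal transversal of size $K>t+1$.

Now let $X$ be a transversal with two vertices in some block. Choose $i$ such that $(*_i)$ holds. If $|X\cap V_i|\le1$, then $X$ meets every $B_j$, so $(*_{i'})$ holds for every $i'$. We may therefore assume that $X\cap V_i$ contains distinct vertices $u$ and $v$.

The polynomials $p_u$ and $p_v$ agree on at most $t-1$ points $j\in[J]$. For each such $j$, condition $(*_i)$ provides a vertex $x_j\in X$ that either lies in $B_j$, or lies in $V_i$ and has $p_{x_j}(j)\ne p_u(j)$.

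The set consisting of $u$, $v$ and these vertices $x_j$ satisfies $(*_i)$. So $X$ contains a transversal of size at most $t+1$. ∎

Thus $k\le K$ always holds, and at most $n^{t+1}$ minimal transversals are not models. If $\varphi$ is unsatisfiable, then $k\le t+1$.

We use the following *clock argument*. Suppose an oblivious algorithm has delay at most $\tau$ on this instance if $k\le t+1$. Run it for $(n^{t+1}+1)\tau$ steps. If it has not stopped, $\varphi$ is satisfiable. If it has stopped, its output is complete and shows whether a model exists.

### 5.2 Part (a)

Put $t=\kappa-1\ge2$. Choose a constant $K>\kappa$ with $(\kappa+c)/K\le\varepsilon/(2t)$, and let $b=\lceil N/K\rceil$. Take a prime $q\in[Q,2Q]$, where $Q=\max\{J,\lceil2^{b/t}\rceil\}$. Then
$$n=O(2^{N/K}),\qquad m_0=O(J^{2K}2^{N/t}).$$
The clock argument decides $\varphi$ in time
$$n^{\kappa+c}\,m_0^{\,t-\varepsilon}\,|\varphi|^{O(1)}\le2^{(1-\varepsilon/(2t))N}|\varphi|^{O(1)}.$$
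This also covers the construction, since $t-\varepsilon\ge1$.

### 5.3 Part (b)

Let $\varphi$ be a 3-CNF formula without repeated clauses, with $N$ large. Put $K=\lceil N^{2/3}\rceil$ and $b=t=\lceil N^{1/3}\rceil$. Then $J=O(N^3)$, and we take a prime $q\in[J,2J]$. With $\tilde O$ hiding powers of $\log N$,
$$\log n=O(N^{1/3}),\qquad\log m_0=\tilde O(N^{2/3}),\qquad n^{t+1}=2^{O(N^{2/3})}.$$

In the first case, supply the bound $\kappa=K$. Run the algorithm until it stops or has produced $n^{t+1}+1$ outputs. A model appears if and only if $\varphi$ is satisfiable. Since $\kappa\log m=\tilde O(N^{4/3})$, the total time is $2^{\tilde O(N^{2/3}+N^{1-4\varepsilon/3})}$.

In the second case, use the clock argument. When $k\le t+1$ we have $k\log m=\tilde O(N)$. The total time is $2^{\tilde O(N^{5/6}+N^{1-\varepsilon/3})}$.

### 5.4 Part (c)

Put $t=2$ and fix an integer $r\ge(c+1)/\varepsilon$. Take a prime $q\in[N^r,2N^r]$, and let $b=\lfloor2\log_2q\rfloor$ and $K=\lceil N/b\rceil$. For large $N$ we have $K>3$ and $J\le N+N^c\le q^\varepsilon$. Therefore
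$$n=N^{O(1)},\qquad m_0\le q^{(1+\varepsilon)K}=2^{(1+\varepsilon)N/2+o(N)}.$$

In time $m_0N^{O(1)}$, compute the family $\mathcal G$ of minimal transversals of $\mathcal H$ of size at most three.

If $\varphi$ is unsatisfiable, then $\mathcal G=\operatorname{Tr}(\mathcal H)$. It is classical that $\operatorname{Tr}(\operatorname{Tr}(\mathcal H))$ consists of the inclusion-minimal edges of $\mathcal H$ [14]. So $\operatorname{Tr}(\mathcal G)\subseteq\mathcal H$.

If $\varphi$ has a model $X$, then $X$ contains no member of $\mathcal G$, by Lemma 9. Thus $V\setminus X$ contains a minimal transversal of $\mathcal G$. That transversal misses $X$, so it is not an edge of $\mathcal H$.

Run the assumed algorithm on $\mathcal G$ for at most $m+1$ outputs, and look each one up in a trie storing $\mathcal H$. Some lookup fails if and only if $\varphi$ is satisfiable. The total time is $m_0\,2^{o(N)}=O(2^{(1/2+\varepsilon)N})$. ∎

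## 6. What remains open

Theorem 4(b) shows tightness of the square root only on instances where $k$ and $\log m$ are comparable. For $m=n^{O(1)}$, Theorem 4(c) is an obstacle to delay $2^{n^{o(1)}}$, but we do not know whether $2^{\tilde O(\sqrt n)}$ is best possible. Also, unlike the algorithm of [1], the algorithm of Theorem 1 does not list the solutions in lexicographic order.
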